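# The Minimal Size of a Maximum-Entropy Restricted Boltzmann Machine

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many hidden units a Restricted Boltzmann Machine (RBM) needs to solve a pairwise maximum-entropy problem. For bosonic visible units, we give a formula for this number that holds for every coupling matrix and every temperature. Bose-Hubbard hidden modes attain it, and no classical, deep or quantum hidden layer coupled linearly to the visible occupations does better. For repulsive couplings on any graph, the number is the size of a minimum vertex cover. For the Inverse Ising Problem on $N$ spins with couplings bounded by $V$, we prove that the optimal worst-case energy error with $m$ hidden units is exactly $V\lfloor (N-m)^2/4\rfloor$. Thus $N-1$ hidden units are necessary and sufficient, about twice what parameter counting suggests. We also obtain the exact number for Ising models on all perfect graphs and on the common lattices.

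## 1. Introduction

The maximum-entropy principle [1] has long connected statistical mechanics with neural networks. For example, the maximum-entropy model with prescribed pair correlations is an Ising model, and it describes the firing of retinal neurons well [2]. Terrell, Watson and Golubev [3] proposed an RBM built on the Bose-Hubbard Hamiltonian, with entropy as its cost function. They tested the idea on Inverse Ising Problems with 4, 6 and 8 spins, after identifying the hidden units with the visible ones, and left the bosonic machine to future work.

Several constructions show that an RBM can approximate any Ising model. Younes used one hidden unit per interaction [4]. Montúfar and Rauh showed that one unit can carry all the bonds at a site, so that $N-1$ units, or one for each site of a vertex cover, are enough [5]. Related constructions exist for graph states and Jastrow states [6, 7]. Gaussian hidden units give another route through the Hubbard-Stratonovich transformation [8].

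Less is known about how many units are necessary. Parameter counting gives about $N/2$. For binary units, one can also count mixture components, as in [9], which loses a logarithmic term for the fully connected model and gives nothing for bosonic units. The idea closest to ours is that of Montúfar and Morton, who used the linear geometry of the weights to restrict the modes of an RBM [10]. Necessary and sufficient conditions were requested in [5], and the review [11] lists the characterization of the interaction models contained in an RBM as open for $N\ge4$. It is also natural to ask whether other hidden potentials [12] or quantum hidden units [13, 14] reduce the number.

In this work, we prove that the Bose-Hubbard RBM solves the pairwise maximum-entropy problem for any number of sites, and we find its exact minimal size. We then show that the constructions of [5] are optimal for the fully connected Ising model and for many other graphs. Our main lower bounds use only the convexity of the hidden log-partition function.

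## 2. Maximum-Entropy Bose-Hubbard RBM

### 2.1 Model Formalism

We set $k_BT=1$. The visible layer has $N$ sites with occupations $x\in B_q=\{0,\dots,q\}^N$. The cutoff $q=1$ describes hard-core bosons, and $q=\infty$ describes ordinary bosons. A *machine with $m$ hidden units* is the thermal state of

$$\hat H=-\sum_{i=1}^N u_i(\hat n_i)+\hat H_h-\sum_{k=1}^m\sum_{i=1}^N W_{ki}\,\hat O_k\hat n_i, \tag{1}$$

where the $u_i$ are on-site potentials, $W$ is a real matrix, and $\hat H_h$ and $\hat O_k$ are self-adjoint operators on the hidden layer. In the Bose-Hubbard RBM, the $u_i$ are quadratic, $\hat O_k=\hat c_k^\dagger\hat c_k$, and

$$\hat H_h=-\sum_{k\ne l}t_{kl}\hat c_k^\dagger\hat c_l+\sum_k\Big[\frac{U'_k}{2}\hat O_k(\hat O_k-1)-\mu'_k\hat O_k\Big],\qquad U_k'>0. \tag{2}$$

Equation 1 also includes the usual binary RBM, classical hidden units with any prior, and deep Boltzmann machines whose first hidden layer has width $m$. The $\hat O_k$ need not commute. Note that $m$ counts the operators coupled to the visible layer.

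Tracing out the hidden layer gives the visible distribution

$$P(x)\propto \exp\Big(\sum_i u_i(x_i)+F(Wx)\Big),\qquad F(y)=\ln\operatorname{Tr}e^{-\hat H_h+\sum_k y_k\hat O_k}, \tag{3}$$

where we assume that the partition function is finite. By the Gibbs variational principle, $F$ is a supremum of affine functions of $y$. Therefore

$$f(x)=F(Wx)\ \text{ is convex and constant along } K=\ker W,\qquad \dim K\ge N-m. \tag{4}$$

Let $G$ be a graph on the visible sites with edge set $E$. The data are the averages of $x_i$, of $x_i^2$, and of $x_ix_j$ for $ij\in E$. We consider data that are the finite averages of a distribution

$$p(x)\propto\exp\Big(Q(x)-\sum_i\Big[\frac{U_i}{2}x_i(x_i-1)-\mu_ix_i\Big]\Big),\qquad Q(x)=\tfrac12x^{\mathsf T}Jx, \tag{5}$$

where $J$ is symmetric, has zero diagonal and is supported on $E$. For finite $q$, this covers all data in the relative interior of the feasible set. Negative entries of $J$ are repulsive.

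For any distribution $P$ with finite second moments, the Shannon entropy $S(P)$ satisfies

$$0\le D_{\rm KL}(P\|p)=-S(P)-\langle\ln p\rangle_P. \tag{6}$$

The last term depends only on the constrained averages, so $p$ is the unique entropy maximizer.

We say that $m$ hidden units *solve the maximum-entropy problem* if there is a sequence of $m$-unit machines whose averages tend to the data and whose visible entropies tend to $S(p)$. Let $m^*$ be the least such $m$. For $m<m^*$, there is therefore a $\delta>0$ such that every machine matching the data within $\delta$ has entropy at most $S(p)-\delta$.

We define the *error* of a machine on a finite box $B$ by

$$\eta=\min_{g_1,\dots,g_N}\ \max_{x\in B}\Big|f(x)-Q(x)-\sum_i g_i(x_i)\Big|. \tag{7}$$

This is the largest energy mismatch that remains after the on-site potentials and the zero of energy are optimized. In particular, $\eta\le\max_B|\ln(P/p)|$. Along a solving sequence, Equation 6 and Pinsker's inequality give $P\to p$ pointwise, so $\eta\to0$ on every finite box. A positive lower bound on $\eta$ for all $m$-unit machines thus proves that $m^*>m$.

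### 2.2 Constructing the Machine

For a set $\Lambda$ of sites, let $J_\Lambda$ be the corresponding principal submatrix. We define

$$r(J)=\min\big\{\,N-|\Lambda|+\operatorname{rank}(J_\Lambda+D)\ :\ \Lambda\subseteq\{1,\dots,N\},\ D\text{ diagonal},\ J_\Lambda+D\succeq0\,\big\}. \tag{8}$$

When $\Lambda$ contains all sites, this is the minimum-rank problem of factor analysis [15, 16]. The following construction combines Gaussian decoupling on $\Lambda$ [8] with one unit for each remaining site [5].

**Proposition 1.** *For every $q\le\infty$, a Bose-Hubbard RBM with $r(J)$ hidden modes solves the maximum-entropy problem.*

*Proof.* Let $\Lambda$ and $D$ attain $r=r(J)$. We build an $r\times N$ matrix $Y$. Its first $\operatorname{rank}(J_\Lambda+D)$ rows are supported on $\Lambda$, and their outer products sum to $J_\Lambda+D$. For each site $c\notin\Lambda$, we add the row

$$Me_c+\frac1M\Big(\sum_{j\in\Lambda}J_{cj}e_j+\frac12\sum_{j\notin\Lambda}J_{cj}e_j\Big),$$

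where $e_j$ are the coordinate vectors. The off-diagonal entries of $Y^{\mathsf T}Y$ are then $J_{ij}+O(M^{-2})$. Hence

$$Y^{\mathsf T}Y=J+D_M-\Theta_M, \tag{9}$$

where $D_M$ is diagonal and $\Theta_M=O(M^{-2})$. Adding the same $O(M^{-2})$ multiple of the identity to both matrices makes $\Theta_M\succeq0$.

Take $W=Y/\nu$ with $\nu\ge1$, and switch off the hopping. Give each hidden mode the energy $\zeta_n^2/2$ at occupation $n$, where $\zeta_n=(n-\nu^2)/\nu$. Up to a constant, this has the form of Equation 2. Completing the square gives

$$\sum_{n\ge0}e^{-\zeta_n^2/2+ny/\nu}=\nu\sqrt{2\pi}\;e^{\nu y+y^2/2}R_\nu(y),\qquad R_\nu(y)=\frac{1}{\nu\sqrt{2\pi}}\sum_{n\ge0}e^{-(\zeta_n-y)^2/2}. \tag{10}$$

Here $R_\nu$ is a Riemann sum for a Gaussian density on $[-\nu,\infty)$. Thus $R_\nu\le2$, and $R_\nu(y)\to1$ for each $y$ as $\nu\to\infty$. Quadratic potentials $u_i$ can cancel $D_M$ and the linear terms $\nu y$, which leaves

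$$P(x)\propto p(x)\,e^{-x^{\mathsf T}\Theta_Mx/2}\prod_{k=1}^rR_\nu\big((Yx)_k\big). \tag{11}$$

Let $M\to\infty$, with $\nu$ growing sufficiently fast. Then $P/p\to1$ pointwise, and $P/p$ is uniformly bounded. Dominated convergence gives convergence of the averages and $D_{\rm KL}(P\|p)\to0$. By Equation 6, $S(P)\to S(p)$. ∎

### 2.3 An Exchange Inequality

For a vector $d$ and a set $A$ of sites, let $d_A$ equal $d$ on $A$ and zero elsewhere.

**Lemma 2.** *Let a machine have error $\eta$ on a box containing $x$ and $x+d$. If $A$ is a random set of sites with $\mathbb E\,d_A\in K$, then*

$$\mathbb E\sum_{i\in A,\ j\notin A}J_{ij}d_id_j\le4\eta. \tag{12}$$

*Proof.* Equation 4 and Jensen's inequality give $f(x)\le\mathbb Ef(x+d_A)$ and $f(x+d)\le\mathbb Ef(x+d-d_A)$. Adding them, we have

$$0\le\mathbb E\big[f(x+d_A)+f(x+d-d_A)-f(x)-f(x+d)\big]. \tag{13}$$

At each site, the first two configurations have the same pair of occupations as the last two, so all on-site terms cancel. The form $Q$ contributes $-d_A^{\mathsf T}J(d-d_A)$, and the four errors contribute at most $4\eta$. ∎

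### 2.4 Reduction to the Ising Model

For $q=1$, we use spins $s_i=2x_i-1$ and rescale $J$ so that $Q(s)=\frac12s^{\mathsf T}Js$. Equations 4 and 7 and Lemma 2 hold unchanged on $\{-1,1\}^N$. The maximum-entropy problem is now the Inverse Ising Problem.

The binary RBM has $F(y)=\sum_k\ln2\cosh(y_k+b_k)$. For any linear form $\ell$ in the spins other than $s_c$,

$$\ln2\cosh\big(Ms_c+\ell(s)\big)-M\ \longrightarrow\ s_c\,\ell(s)\qquad(M\to\infty). \tag{14}$$

One binary unit can therefore supply any set of bonds at the site $c$, which is the construction of [5, 7]. Let $\alpha(G)$ be the independence number and $\tau(G)=N-\alpha(G)$ the vertex cover number. Then $\tau(G)$ binary units solve every Inverse Ising Problem on $G$.

## 3. Results and Discussion

### 3.1 The Minimal Bosonic Machine

We first show that Proposition 1 cannot be improved for any coupling matrix.

**Theorem 3.** *For every $J$ there is a finite $q_0$ such that*

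$$m^*=r(J)\qquad\text{for all } q_0\le q\le\infty. \tag{15}$$

*Moreover, there is a $c>0$, depending only on $J$, such that every machine with fewer than $r(J)$ hidden units has error at least $cq^2$ on $B_q$ for all finite $q\ge q_0$.*

*Proof.* Fix $m<r(J)\le N$. Let $\epsilon(q)$ be the infimum of the error on $B_q$ over all $m\times N$ matrices $W$ and all convex functions $F$ that are finite on $WB_q$.

It suffices to find one $q_0$ with $\epsilon(q_0)>0$. Indeed, if $f$ has error $\eta$ on $B_q$ and $L=\lfloor q/q_0\rfloor$, then $f(Lx)/L^2$ has error at most $\eta/L^2$ on $B_{q_0}$. Hence $\eta\ge\lfloor q/q_0\rfloor^2\epsilon(q_0)$.

Suppose instead that $\epsilon(q)=0$ for every $q$. Choose $f_t$ with error $\eta_t\to0$ on $B_t$. Let $g_i^t$ be the optimal on-site functions, and write $\Delta_i^t(a)=g_i^t(a+1)-g_i^t(a)$. Choose an $(N-m)$-dimensional subspace $K_t$ of each kernel. After passing to a subsequence, $K_t$ converges to a subspace $K_\infty$ of the same dimension. Let $\Lambda$ be the set of sites at which some vector of $K_\infty$ is nonzero.

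Take $v\in K_\infty$ with $\|v\|_1=1$ and $v_j\neq0$ for all $j\in\Lambda$. Take $v^t\in K_t$ with $\|v^t\|_1=1$ and $v^t\to v$. Define a diagonal matrix $D$ on $\Lambda$ by

$$D_{jj}=-(Jv)_j/v_j. \tag{16}$$

*Step 1: $D$ bounds the on-site curvature.* Fix $j\in\Lambda$ and integers $0\le a<b$. Replacing $v$ by $-v$ does not change $D$, so assume that $v_j>0$. For large $t$, choose signs $\sigma_i=\pm1$ with $\sigma_iv_i^t\ge0$. Define configurations $x$ and $x'$ by $x_j=a$ and $x'_j=b+1$, and for $i\ne j$ by $\{x_i,x_i'\}=\{0,1\}$ and $x_i'-x_i=\sigma_i$. Equation 4 gives

$$f_t(x)\le\sum_i|v_i^t|\,f_t(x+\sigma_ie_i),\qquad f_t(x')\le\sum_i|v_i^t|\,f_t(x'-\sigma_ie_i).$$

When we add these inequalities, the on-site terms with $i\ne j$ cancel. Since $x'-x=\sigma+(b-a)e_j$, what remains is

$$v_j^t\big[\Delta_j^t(b)-\Delta_j^t(a)\big]\le-(b-a)(Jv^t)_j-\sigma^{\mathsf T}Jv^t+4\eta_t.$$

Consequently, with a constant $C$ that depends only on $J$ and $v$,

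$$\limsup_{t\to\infty}\big[\Delta_j^t(b)-\Delta_j^t(a)\big]\le(b-a)D_{jj}+C. \tag{17}$$

*Step 2: $J_\Lambda+D$ is positive semidefinite.* Let $z$ be an integer vector supported on $\Lambda$, let $L$ be a positive integer, and put $x_j=L|z_j|$. For large $t$, the configurations $x$ and $x\pm Lz$ lie in $B_t$. The convexity inequality $f_t(x+Lz)+f_t(x-Lz)\ge2f_t(x)$ gives

$$0\le L^2z^{\mathsf T}Jz+\sum_{j\in\Lambda}\ \sum_{a=0}^{x_j-1}\big[\Delta_j^t(a+x_j)-\Delta_j^t(a)\big]+4\eta_t.$$

Letting $t\to\infty$ and using Equation 17, we obtain

$$0\le L^2z^{\mathsf T}(J_\Lambda+D)z+CL\|z\|_1.$$

Now divide by $L^2$ and let $L\to\infty$. The form $J_\Lambda+D$ is nonnegative on integer vectors, and hence on all real vectors.

*Step 3: $D$ does not depend on $v$.* Step 2 gives $D_{jj}\ge0$. By scaling and continuity, $v_j(Jv)_j\le0$ for every $v\in K_\infty$ and $j\in\Lambda$. The linear form $(Jv)_j$ must then vanish wherever the nonzero linear form $v_j$ vanishes on $K_\infty$, because otherwise their product would change sign there. The two forms are therefore proportional on $K_\infty$.

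Thus a single matrix $J_\Lambda+D\succeq0$ annihilates $K_\infty$. Its rank is at most $|\Lambda|-(N-m)$, so Equation 8 gives $r(J)\le m$. This is a contradiction. ∎

The number $r(J)$ does not depend on $U_i$ or $\mu_i$. It is unchanged by positive rescaling of $J$, so it does not depend on the temperature either. For repulsive couplings it can be evaluated on every graph.

**Theorem 4.** *Every $J$ supported on $G$ has $r(J)\le\tau(G)$, with equality if $J_{ij}<0$ on all edges. If $J_{ij}=-V<0$ on all edges, then every machine with $m<\tau(G)$ has error*

$$\eta\ge\frac{V}{16}\,q\,(q-2|E|) \tag{18}$$

*on each finite box $B_q$. Hence, for $2|E|<q\le\infty$, $m$ hidden units solve every maximum-entropy problem on $G$ if and only if $m\ge\tau(G)$.*

*Proof.* Taking $\Lambda$ to be a maximum independent set and $D=0$ gives $r(J)\le\tau(G)$.

Now let all edges be repulsive and let $J_\Lambda+D\succeq0$. We use the Perron-Frobenius argument familiar from factor analysis [15]. On each connected component of the subgraph induced on $\Lambda$, the lowest eigenvalue of $J_\Lambda+D$ is simple. The nullity is therefore at most the number of components. One site from each component forms an independent set, so the nullity is at most $\alpha(G)$. This gives $r(J)\ge\tau(G)$.

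To prove Equation 18, note that $k=\dim K>\alpha(G)$. Write a basis of $K$ as the columns of an $N\times k$ matrix. Select $k$ rows whose determinant has the largest absolute value, and change the basis so that these rows form the identity. By Cramer's rule, all entries then lie in $[-1,1]$. The $k$ selected sites contain an edge $ab$. Half the difference of the corresponding columns is a vector $v\in K$ with

$$v_a=\tfrac12,\qquad v_b=-\tfrac12,\qquad\|v\|_\infty\le1.$$

Choose signs with $\sigma_iv_i\ge0$, and put

$$\ell_i=\max(1,\lceil q|v_i|\rceil),\qquad d_i=\sigma_i\ell_i,\qquad\pi_i=\frac{q|v_i|}{2\ell_i}\le\frac12.$$

Since $\ell_i\le q$, the vector $d$ is a difference of two points of $B_q$. Let $\omega$ be uniform on $[-\frac12,\frac12]$, and let $A$ contain the sites for which $\omega$ lies strictly between $0$ and $\sigma_i\pi_i$. Then $\mathbb E\,d_A=qv/2\in K$.

We evaluate the left side of Equation 12 edge by edge. An edge with $\sigma_i\ne\sigma_j$ contributes $V\ell_i\ell_j(\pi_i+\pi_j)\ge0$, and the edge $ab$ contributes at least $Vq^2/4$. An edge with $\sigma_i=\sigma_j$ contributes

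$$-V\ell_i\ell_j|\pi_i-\pi_j|=-\frac{Vq}{2}\Big||v_i|\ell_j-|v_j|\ell_i\Big|\ge-\frac{Vq}{2},$$

because $|v_i|\le1$ and $0\le\ell_i-q|v_i|\le1$ at every site. Lemma 2 gives $4\eta\ge Vq^2/4-Vq|E|/2$. ∎

The sign of the interaction has a large effect. On the complete graph, uniform attraction needs one hidden mode, whereas uniform repulsion needs $N-1$. Since vertex cover is NP-hard, so is computing the minimal size of the bosonic machine.

### 3.2 The Fully Connected Inverse Ising Problem

For the problem tested in [3], we can find the optimal error for every number of hidden units.

**Theorem 5.** *Let $0\le m\le N$ and $V>0$. For Ising models on $N$ spins,*

$$\max_{|J_{ij}|\le V}\ \ \inf_{m\text{-unit machines}}\eta\ =\ V\Big\lfloor\frac{(N-m)^2}{4}\Big\rfloor. \tag{19}$$

*The same equality holds if only binary RBMs are allowed. In particular, $m$ hidden units solve every Inverse Ising Problem on $N$ spins if and only if $m\ge N-1$.*

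*Proof.* Write $k=N-m$, $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$, so that $ab=\lfloor k^2/4\rfloor$.

For the upper bound, use Equation 14 to supply all bonds that touch $m$ chosen spins. The omitted bonds join the other $k$ spins. Between any two configurations, at most $ab$ of these bonds change sign. The omitted energy thus ranges over an interval of length at most $2Vab$, and centering this interval leaves an error of at most $Vab$.

For the lower bound, assume that $k\ge2$ and take $J_{ij}=-V$ for all $i\ne j$. The subspace $\{v\in K:\sum_iv_i=0\}$ has dimension at least $k-1$. Let $v$ be a vertex of its intersection with the box $[-a/k,\,b/k]^N$. At least $k-1$ coordinates of $v$ lie at an endpoint. Hence either at least $a$ coordinates equal $b/k$, or at least $b$ coordinates equal $-a/k$. In both cases,

$$\rho:=\sum_{v_i>0}v_i=\sum_{v_i<0}|v_i|\ \ge\ \frac{ab}{k}. \tag{20}$$

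Let $\omega$ be uniform on $[-a/k,\,b/k]$, which has length one. Let $A$ contain the sites for which $\omega$ lies strictly between $0$ and $v_i$. Choose signs with $\sigma_iv_i\ge0$. We apply Lemma 2 to the configurations $-\sigma$ and $\sigma$, so that $d=2\sigma$ and $\mathbb E\,d_A=2v\in K$.

Put $X=\sum_{i\in A}\sigma_i$. Then $\mathbb EX=\sum_iv_i=0$. All sites of $A$ have the same sign, so $X^2=|A|^2$. Equation 12 becomes

$$4\eta\ge-4V\,\mathbb E\Big[X\Big(\sum_i\sigma_i-X\Big)\Big]=4V\,\mathbb E|A|^2. \tag{21}$$

The integral of $|A|$ over $\omega>0$ equals $\rho$, and so does its integral over $\omega<0$. The Cauchy-Schwarz inequality on these two intervals gives

$$\mathbb E|A|^2\ge\rho^2\Big(\frac kb+\frac ka\Big)=\frac{\rho^2k^2}{ab}\ge ab.$$

Therefore $\eta\ge Vab$. ∎

For the uniform antiferromagnet, an undersized machine can thus do no better, in this measure of error, than to discard all bonds among $N-m$ spins.

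### 3.3 Ising Models on Other Graphs

Let $m(G)$ be the least number of binary hidden units that solves every Inverse Ising Problem on $G$. By Equation 14, $m(G)\le\tau(G)$.

**Theorem 6.**

*(a) If the sites of $G$ can be partitioned into $\alpha(G)$ cliques, then $m(G)=\tau(G)$, and no other hidden layer needs fewer units.*

*(b) Every graph satisfies $m(G)\ge N-\log_2 I(G)$, where $I(G)$ is its number of independent sets. Hence $m(G)=(1-o(1))\tau(G)$ whenever $\alpha(G)=o(N)$.*

*Proof.* (a) Set $J_{ij}=-V$ inside each clique and zero elsewhere. If $m<\tau(G)$, then $\dim K>\alpha(G)$. There is therefore a $v\in K$ with $\|v\|_1=1$ whose sum on each clique is zero. It satisfies $Jv=Vv$. Choose signs with $\sigma_iv_i\ge0$, let $d=2\sigma$, and take $A=\{i\}$ with probability $|v_i|$. Lemma 2 gives $\eta\ge\sigma^{\mathsf T}Jv=V>0$.

(b) We count mixture components, in the spirit of [9]. Set $J_{ij}=-V$ on all edges, with $e^{4V}>4^m$. Assign to each configuration $s$ a hidden state $h$ that maximizes the joint probability $P(s,h)$. For fixed $h$, this probability factorizes over the sites. If $s$ and $s'$ are assigned the same $h$, it follows that

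$$P(s)P(s')\le4^m\,P(s\vee s')\,P(s\wedge s'), \tag{22}$$

where $\vee$ and $\wedge$ are the sitewise maximum and minimum.

If $s$ and $s'$ restrict to $(+,-)$ and $(-,+)$ on some edge, then $p(s)p(s')\ge e^{4V}p(s\vee s')p(s\wedge s')$. Once $P$ is close enough to $p$, no class of configurations with a common $h$ can contain such a pair.

A class *shatters* a set of sites if it realizes every spin pattern on that set. Each of our classes thus shatters only independent sets. Pajor's lemma states that a class has no more members than it has shattered sets [17]. Hence $2^N\le2^mI(G)$. The last claim follows from $I(G)\le(eN/\alpha)^{\alpha}$, where $\alpha=\alpha(G)$. ∎

Part (a) covers all perfect graphs [18], including all bipartite graphs. It also covers the triangular and kagome lattices with commensurate periodic boundaries, since they are 3-colorable and can be partitioned into triangles.

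At high temperature, and with bounded parameters, the bosonic formula applies to Ising models on every graph. Call a family of machines *bounded* if it meets three conditions: the hidden space has a fixed finite dimension, the operators $1,\hat O_1,\dots,\hat O_m$ are fixed and linearly independent, and $\hat H_h$ and $W$ are uniformly bounded. Binary RBMs with a cap on their parameters are an example.

**Theorem 7.** *There is a bounded family of $m$-unit machines that represents the Ising couplings $\beta J$ with error $o(\beta)$ as $\beta\to0^+$ if and only if $m\ge r(J)$. For every antiferromagnet with interaction graph $G$, this condition is $m\ge\tau(G)$.*

*Proof.* For sufficiency, use binary units with zero biases and $W=\sqrt\beta\,Y$, where $Y$ is given by Equation 9 with $M=\beta^{-1/8}$. Since $\ln\cosh y=y^2/2+O(y^4)$, the error is $O(\beta M^{-2}+\beta^2M^4)=o(\beta)$.

For necessity, suppose that $m<N$, since otherwise there is nothing to prove. The Hessian of $F$ is the Kubo-Mori covariance matrix of the $\hat O_k$, which is positive definite by their linear independence from each other and from $1$. By compactness, it is at least $c>0$ times the identity throughout the relevant range, and the third derivatives of $F$ are bounded there.

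Along a sequence $\beta_t\to0$, define $K_t$, $K_\infty$ and $\Lambda$ as in Theorem 3. Let $w_i$ be the columns of $W$. Given $v\in K_\infty$ with $\|v\|_1=1$, choose normalized $v^t\in K_t$ tending to $v$.

We repeat the proof of Lemma 2 with $d=2\sigma$, where $\sigma_iv_i^t\ge0$, and with $A=\{i\}$ having probability $|v_i^t|$. Strong convexity improves each Jensen inequality by $2c\sum_i|v_i^t|\,\|w_i\|^2$. Thus

$$c\sum_i|v_i^t|\,\|w_i\|^2\le-\beta_t\,\sigma^{\mathsf T}Jv^t+\eta_t=O(\beta_t). \tag{23}$$

For $i\in\Lambda$, choosing $v$ with $v_i\ne0$ shows that $w_i=O(\sqrt{\beta_t})$. Along a subsequence, $w_i/\sqrt{\beta_t}\to a_i$ for all $i\in\Lambda$. For $i\notin\Lambda$, we have $v_i^t\to0$, so Equation 23 gives $v_i^tw_i=o(\sqrt{\beta_t})$. Dividing $Wv^t=0$ by $\sqrt{\beta_t}$, we obtain

$$\sum_{i\in\Lambda}v_ia_i=0\qquad\text{for every }v\in K_\infty. \tag{24}$$

Fix the spins outside $\Lambda$ to $+1$. Along a further subsequence, the Hessian of $F$ at $\sum_{i\notin\Lambda}w_i$ tends to a positive definite matrix $\Gamma$. Expanding $F$ to second order about this point and comparing the coefficients of $s_is_j$ gives $J_{ij}=a_i^{\mathsf T}\Gamma a_j$ for distinct $i,j\in\Lambda$.

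This Gram matrix has the form $J_\Lambda+D\succeq0$, and it annihilates $K_\infty$ by Equation 24. Hence $r(J)\le m$. The statement about antiferromagnets follows from Theorem 4. ∎

Table 1 collects the exact values that hold with no restriction on the weights.

**Table 1. Minimal number of hidden units for $N$ visible sites.**

| Visible layer | Problem | Hidden units |
|---|---|---|
| Bosons | Any given coupling matrix $J$ | $r(J)$ |
| Bosons | Any repulsive model with interaction graph $G$ | $\tau(G)$ |
| Spins | All fully connected models | $N-1$ |
| Spins | All models on a perfect graph $G$ | $\tau(G)$ |
| Spins | All models on a square or cubic lattice with even sides | $N/2$ |
| Spins | All models on a commensurate triangular or kagome lattice | $2N/3$ |

## Conclusions

A Bose-Hubbard RBM of the kind proposed in [3] solves the pairwise maximum-entropy problem, and its minimal size is $r(J)$. Depth, hopping within the hidden layer and non-commuting hidden operators do not reduce this size. For the Inverse Ising Problem, the $N-1$ units of [5] are optimal, and Equation 19 gives the exact worst-case cost of using fewer.

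These results have three limits. Our lower bounds require real weights and a Hamiltonian that conserves the visible occupations, so they do not cover complex RBMs or hopping between the layers. The explicit bounds concern the worst-case energy error; the entropy gap is shown to be positive but is not estimated. Finally, we have not determined whether $m(G)=\tau(G)$ holds for spins on every graph when the weights are unbounded.
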